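# A short proof of the stability of weak extremal viscous shocks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kwon, Meng and Vasseur proved that weak extremal shocks of a general viscous system with a convex entropy are asymptotically stable under $H^1$ perturbations whose size is independent of the shock strength. We give a short, complete proof of their theorem. The shock is moved according to the value of the solution at a single point. This completes a square in the relative entropy identity, and the estimate then closes by Cauchy–Schwarz because $\log 2<1$. The required bounds on the profile follow from one monotonicity argument and Rolle's theorem.

## 1. Introduction

### The theorem

Consider the system
$$
U_t+f(U)_x=\big(B(U)\,\eta'(U)_x\big)_x,\qquad U(t,x)\in\mathbb R^n,\quad x\in\mathbb R, \tag{1}
$$
where $f,B,\eta$ are smooth. The flux $f$ is strictly hyperbolic and genuinely nonlinear, with characteristic speeds $\lambda_1<\dots<\lambda_n$. The matrix $B$ is positive definite, but need not be symmetric. The entropy satisfies $\eta''>0$ and has a flux $q$, so that $q'=\eta'f'$. Differentiating this relation shows that $\eta''f'$ is symmetric.

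Let $U_+$ be a state near $U_-$ on its $i$-shock curve, with speed $\sigma$ satisfying the Lax inequalities $\lambda_i(U_+)<\sigma<\lambda_i(U_-)$. As in [KMV], the *viscous $i$-shock* is the small profile constructed by Majda and Pego [MP]. It satisfies
$$
\big(f(S)-\sigma S\big)'=\big(B(S)\eta''(S)S'\big)',\qquad S(\pm\infty)=U_\pm, \tag{2}
$$
and $\sup|S-U_-|\to0$ as $U_+\to U_-$. We assume nothing else about $S$.

**Theorem** ([KMV, Theorem 1.1]). *For every $U_-\in\mathbb R^n$ there are $\delta_0,\epsilon_0>0$ with the following property. Let $i\in\{1,n\}$, let $S$ be a viscous $i$-shock with $|U_+-U_-|<\delta_0$, and suppose that*
$$
\|U_0-U_-\|_{L^2(\mathbb R_-)}+\|U_0-U_+\|_{L^2(\mathbb R_+)}+\|\partial_xU_0\|_{L^2(\mathbb R)}<\epsilon_0. \tag{3}
$$
*Then (1) has a global solution $U$ with initial value $U_0$, unique in the class $U-S(x-\sigma t)\in C([0,\infty);H^1)$. There is a $C^1$ shift $X(t)$ such that $\phi(t,x)=U(t,x)-S(x-\sigma t+X(t))$ satisfies*
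$$
\phi\in C([0,\infty);H^1),\qquad \phi_x,\ \phi_{xx}\in L^2((0,\infty)\times\mathbb R),
$$
$$
\|\phi(t)\|_{L^\infty}\to0\quad\text{and}\quad \dot X(t)\to0\qquad\text{as }t\to\infty .
$$

### Previous work

The classical stability theorems of Goodman [G], Liu [Li] and Szepessy–Xin [SX] require zero mass or spatial localization of the perturbation, so they do not cover (3).

The only previous proof of the theorem that I know is in [KMV], together with Meng's companion paper [M]. It uses the method of $a$-contraction with shifts [KV1, KV2, KVW], which builds on the relative entropy of Dafermos and DiPerna [Da, Di]. Its main ingredients are:

- a shift defined by a weighted integral of the perturbation, with a large constant chosen jointly with the strength of the weight;
- the sharp weighted Poincaré inequality of [KV2], applied after a change of variable;
- a decomposition in a basis orthogonal for the dissipation;
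- a long appendix of profile estimates, using componentwise expansions at both end states and three separate differential-inequality arguments.

Several error estimates, the derivative estimate and the continuation argument are left to [M].

### What is new

**A pointwise shift removes the need for the Poincaré inequality.** The idea is easiest to see for Burgers' equation $U_t+UU_x=U_{xx}$. Center the profile so that $S(0)=\sigma$, and let the shock follow a characteristic, $\dot y=U(t,y)$. With $h=U(t,x+y)-S(x)$ and $h_0=h(t,0)$,
$$
\frac12\frac{d}{dt}\int h^2+\int h_x^2=\frac12\int|S'|\,\big[(h-h_0)^2-h_0^2\big].
$$
On each half-line, $(h-h_0)^2\le|x|\int_{\mathbb R_\pm}h_x^2$ and $\int_{\mathbb R_\pm}|x||S'|=2\log2$. The right side is therefore at most $(\log2)\int h_x^2$, and is absorbed. We show that the same computation works for systems. The shift contains no free constant and does not involve the weight. One linear functional replaces the adapted basis.

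**One monotonicity argument replaces the appendix.** We apply a quadratic form like that of [KMV, Appendix A] directly to $S'$, rather than to $S-U_\pm$. Since $S'$ solves a homogeneous equation, this determines its direction in a few lines.

The relative entropy and the monotone weight are retained from the works above. Shifts driven by pointwise values were used by Leger [Le] and Choi–Vasseur [CV] to compare solutions with inviscid shocks. The first-moment bound goes back to Bargmann [Ba], and was applied to scalar fronts by Barker, Bronski, Hur and Yang [BBHY].

No result of these papers is used below, and the proof includes local existence, uniqueness and the derivative estimate. We do not reprove the finer profile bounds of [KMV], which the theorem turns out not to need.

## 2. Normalization

Call the given state $U_-$ the *base state*. The reflection $x\mapsto-x$ replaces $f$ by $-f$, exchanges the end states, and turns an $n$-shock into a $1$-shock. So we may assume that $i=1$ and that the base state is one of the two end states. Translate it to $0$.

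Let $r$ be the first right eigenvector of $f'(0)$, scaled so that $\nabla\lambda_1(0)\cdot r=1$. We make three further changes.

1. Multiply $\eta,q$ by a positive constant and divide $B$ by it, so that $\eta''(0)r\cdot r=1$.
2. Substitute $U=P\tilde U$ with $P=\eta''(0)^{-1/2}$. This replaces $B$ by $P^{-1}BP^{-1}$ and $r$ by $P^{-1}r$.
3. Dilate $t$ and $x$ by a common factor. This multiplies $B$ by any prescribed positive constant.

These changes preserve the hypotheses and alter norms only by fixed factors. Writing $B_0=B(0)$, we obtain
$$
\eta''(0)=I,\qquad |r|=1,\qquad B_0r\cdot r=1,\qquad r\cdot f''(0)(r,r)=1. \tag{4}
$$
The last identity is $\nabla\lambda_1(0)\cdot r=1$, because $f'(0)$ is now symmetric and $r$ is also a left eigenvector.

Set
$$
\delta=\sup|S|,\qquad M=B\eta'',\qquad g(U)=f(U)-\sigma U,
$$
$$
L=f'(0)-\lambda_1(0)I,\qquad \ell=\tfrac12(B_0+B_0^T)r .
$$
We can make $\delta$ as small as we wish by decreasing $\delta_0$. The constants $c,C>0$ and those implicit in $O(\cdot)$ depend only on the system and the base state. We write $\|\cdot\|$ for the $L^2(\mathbb R)$ norm.

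The Lax inequalities give $\sigma=\lambda_1(0)+O(\delta)$. Hence
$$
g'(S)=L+O(\delta),\qquad M(S)=B_0+O(\delta). \tag{5}
$$
Since $\lambda_1$ is the smallest eigenvalue, $L$ is symmetric and nonnegative, with kernel $\mathbb Rr$. Also $\ell\cdot r=1$. For all $\xi\in\mathbb R^n$ we therefore have
$$
c|L\xi|^2\le L\xi\cdot\xi\le C|L\xi|^2,\qquad
\xi=(\ell\cdot\xi)\,r+O(|L\xi|),\qquad
(\ell\cdot\xi)^2\le B_0\xi\cdot\xi . \tag{6}
$$
The second statement holds because the linear map $\xi\mapsto\xi-(\ell\cdot\xi)r$ vanishes on $\ker L$. The third is Cauchy–Schwarz for the symmetric part of $B_0$.

## 3. The profile

Put $s=\ell\cdot S$, $s_\pm=\ell\cdot U_\pm$ and $\rho=-s'$. A translation of $S$ can be absorbed into $X$, so we assume $s(0)=\frac12(s_-+s_+)$.

**Lemma.** *If $\delta$ is small, then*
$$
0<\rho\le C\delta^2,\qquad S'=-\rho\,\big(r+O(\sqrt\delta)\big),\qquad |S''|\le C\rho, \tag{7}
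$$
$$
\|S-U_-\|_{L^2(\mathbb R_-)}+\|S-U_+\|_{L^2(\mathbb R_+)}+\|S'\|_{H^1}\le C\sqrt\delta, \tag{8}
$$
*and every scalar function $h\in H^1(\mathbb R)$ satisfies*
$$
\int\rho\,\big(h-h(0)\big)^2\,dx\le\frac32\int h_x^2\,dx. \tag{9}
$$

**Proof.** *Direction of $S'$.* Let $p=S'$. By (2), $M(S)p-g(S)$ is constant. Thus $p$ has limits at $\pm\infty$, and these vanish because $S$ is bounded. Consequently
$$
M(S)p=g(S)-g(U_\pm)=O(\delta).
$$
Since $S$ is a nonconstant solution of this autonomous ODE, $p$ never vanishes. Differentiating the ODE and using (5) gives
$$
p'=B_0^{-1}Lp+O(\delta|p|). \tag{10}
$$

Consider $\Phi=Lp\cdot p-\delta|p|^2$. Wherever $\Phi>0$, (6) gives $\sqrt\delta\,|p|\le C|Lp|$. Since $B_0^{-1}$ is positive definite, at such points
$$
\Phi'=2(Lp-\delta p)\cdot p'\ \ge\ c|Lp|^2-C\delta|p||Lp|-C\delta^2|p|^2\ \ge\ (c-C\sqrt\delta)|Lp|^2>0 .
$$
So once $\Phi$ is positive, it increases from then on. But $\Phi(+\infty)=0$, so $\Phi\le0$ everywhere. By (6), $|Lp|\le C\sqrt\delta\,|p|$ and $p=s'r+O(\sqrt\delta\,|p|)$. Hence
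$$
S'=s'\,\big(r+O(\sqrt\delta)\big),\qquad s'\ne0. \tag{11}
$$

*Size of $S'$.* We may now use $s$ as the independent variable on the interval between $s_-$ and $s_+$. Integrating (11) from the end state $0$ gives $S=s\,(r+O(\sqrt\delta))$. In particular, $|s_--s_+|$ is comparable to $\delta$.

The function $m=r\cdot M(S)S'$ vanishes at both ends of the interval, and $m=s'(1+O(\sqrt\delta))$ by (4) and (11). Using (2), $Lr=0$ and (4), we find
$$
\frac{dm}{ds}=r\cdot\big(g'(S)-L\big)\big(r+O(\sqrt\delta)\big)=\lambda_1(0)-\sigma+s+O(\delta^{3/2}).
$$
Let $Q=\frac12(s-s_-)(s-s_+)$. Then $m-Q$ vanishes at both ends, and its derivative is a constant plus $O(\delta^{3/2})$. By Rolle's theorem, that constant is itself $O(\delta^{3/2})$. Hence
$$
|m-Q|\le C\delta^{3/2}\min_\pm|s-s_\pm|\le C\sqrt\delta\,|Q|,
$$
and therefore
$$
\rho=\tfrac12\big(1+O(\sqrt\delta)\big)(s_--s)(s-s_+)>0. \tag{12}
$$
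Together with (10) and (11), this proves (7).

*First moments.* By Fubini's theorem and (12),
$$
\int_0^\infty x\rho\,dx=\int_0^\infty(s-s_+)\,dx\le(2+C\sqrt\delta)\int_0^\infty\frac{-s'}{s_--s}\,dx=(2+C\sqrt\delta)\log2\le\frac32 ,
$$
since $2\log 2<1.39$. In the same way, $\int_{-\infty}^0|x|\rho\,dx=\int_{-\infty}^0(s_--s)\,dx\le\frac32$.

For $x\in\mathbb R_\pm$, Cauchy–Schwarz gives $(h(x)-h(0))^2\le|x|\int_{\mathbb R_\pm}h_x^2$. Multiplying by $\rho$ and integrating proves (9).

Finally, $|S-U_\pm|^2\le C\delta|s-s_\pm|$ by (11), and $\|S'\|_{H^1}^2\le C\int\rho^2\le C\delta^3$ by (7). These bounds give (8). ∎

## 4. The energy estimate

Let $Z_T=C([0,T];H^1)\cap L^2(0,T;H^2)$. Call a solution of (1) *strong* on $[0,T]$ if $U(t,x+\sigma t)-S(x)\in Z_T$. For such a solution, define the shock position by
$$
\dot y=\sigma+\ell\cdot\big(U(t,y)-S(0)\big),\qquad y(0)=0. \tag{13}
$$
The right side is bounded and continuous. It is Lipschitz in $y$ with constant $|\ell|\,\|U_x(t)\|_{L^\infty}\in L^1(0,T)$. So (13) has a unique $C^1$ solution on $[0,T]$.

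Set
$$
W(t,x)=U(t,x+y(t)),\qquad w=W-S,\qquad h=\ell\cdot w,\qquad h_0=h(t,0)=\dot y-\sigma,
$$
$$
N=\big(|w|^2+h_0^2\big)^{1/2},\qquad D(t)=\int\big(|w_x|^2+\rho N^2\big)\,dx .
$$
Equations (1) and (2) give
$$
w_t+\big(f(W)-\dot yW\big)_x=\Gamma_x+g'(S)S',\qquad \Gamma=M(W)w_x+\big(M(W)-M(S)\big)S'. \tag{14}
$$
We have $w\in Z_T$, and (14) gives $w_t\in L^2(0,T;L^2)$. This justifies the computations below for almost every $t$.

**Proposition.** *There are $\kappa>0$ and $C_1\ge1$, depending only on the system and the base state, with the following property. If $\sqrt\delta\le\kappa^2$ and $\|w(t)\|_{H^1}\le\kappa^2$ on $[0,T]$, then on this interval*
$$
\|w(t)\|_{H^1}^2+\int_0^t\big(D+\|w_{xx}\|^2\big)\le C_1\|w(0)\|_{H^1}^2,\qquad \frac{d}{dt}\|w_x\|^2\le C_1D. \tag{15}
$$

**Proof.** All constants below are independent of the small parameter $\kappa$. The hypotheses give $N\le C\kappa^2$ and $\sqrt\rho\le C\kappa^4$.

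*Step 1: the relative entropy identity.* Define
$$
v=\eta'(W)-\eta'(S),\qquad e=\eta(W)-\eta(S)-\eta'(S)\cdot w,
$$
$$
J=q(W)-q(S)-\eta'(S)\cdot\big(f(W)-f(S)\big)-\dot y\,e .
$$
The chain rule and $q'=\eta'f'$ give $e_t=v\cdot w_t$ and
$$
J_x=v\cdot\big(f(W)-\dot yW\big)_x-\eta''(S)S'\cdot\big(g(W)-g(S)-h_0w\big).
$$
The symmetry of $\eta''g'$ gives $\eta''(S)S'\cdot g'(S)w=\eta''(S)w\cdot g'(S)S'$. Thus (14) implies $e_t+J_x=v\cdot\Gamma_x+R$, where
$$
R=\big(v-\eta''(S)w\big)\cdot g'(S)S'-\eta''(S)S'\cdot\big(f(W)-f(S)-f'(S)w-h_0w\big).
$$

Take the weight $a=1+s/\kappa$. Then $a=1+O(\kappa^3)$ and $a'=-\rho/\kappa$. The energy $E=\int ae\,dx$ is comparable to $\|w\|^2$, and
$$
\dot E=\int\big(a'J+aR-(av)_x\cdot\Gamma\big)\,dx. \tag{16}
$$

*Step 2: the three integrands.* As a function of $W$, with $S$ and $\dot y$ fixed, $J$ vanishes at $W=S$ and has gradient
$$
(f'(W)-\dot yI)^Tv=Lw+O(\kappa^2|w|).
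$$
Integrating along the segment from $S$ to $W$ gives $J=\frac12Lw\cdot w+O(\kappa^2|w|^2)$. By (6),
$$
a'J\le-\frac c\kappa\,\rho|Lw|^2+C\kappa\rho N^2. \tag{17}
$$

Next, (5) and (7) give $g'(S)S'=O(\kappa^2\rho)$ and $\eta''(S)S'=-\rho(r+O(\kappa^2))$. Taylor's formula yields
$$
aR=\rho\Big[\tfrac12\,r\cdot f''(0)(w,w)-h_0\,r\cdot w+O(\kappa^2N^2)\Big].
$$
Substitute $w=hr+O(|Lw|)$ and use (4). The leading terms are $\frac12h^2-h_0h$, so
$$
aR=\rho\Big[\tfrac12(h-h_0)^2-\tfrac12h_0^2+O\big(|Lw|N+\kappa^2N^2\big)\Big]. \tag{18}
$$

Finally, $v_x=\eta''(W)w_x+(\eta''(W)-\eta''(S))S'$. Hence both $(av)_x-w_x$ and $\Gamma-B_0w_x$ are bounded by $C\kappa(|w_x|+\sqrt\rho\,|w|)$. It follows that
$$
-(av)_x\cdot\Gamma\le-B_0w_x\cdot w_x+C\kappa\big(|w_x|^2+\rho N^2\big). \tag{19}
$$

*Step 3: absorption.* Insert (17)–(19) into (16). For small $\kappa$, Young's inequality gives
$$
C|Lw|N-\frac c\kappa|Lw|^2\le-|Lw|^2+C'\kappa N^2 .
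$$
By (9) and (6),
$$
\frac12\int\rho\,(h-h_0)^2\le\frac34\int h_x^2\le\frac34\int B_0w_x\cdot w_x .
$$
We obtain
$$
\dot E+\frac14\int B_0w_x\cdot w_x+\int\rho\,\Big(\frac12h_0^2+|Lw|^2\Big)\le C\kappa D .
$$
Since $|w|\le|h-h_0|+|h_0|+C|Lw|$, another use of (9) shows that the two integral terms on the left sum to at least $cD$. For small $\kappa$, therefore,
$$
\dot E+cD\le0. \tag{20}
$$

*Step 4: the derivative.* Define
$$
G(u)=\big(M(S+u)-B_0\big)u_x+\big(M(S+u)-M(S)\big)S'-\big(g(S+u)-g(S)\big).
$$
Then (14) reads $w_t-B_0w_{xx}=F$, where $F=G(w)_x+h_0(S'+w_x)$. Since $|S'|+|S''|\le C\rho$, differentiating $G(w)$ gives
$$
|F|\le C\big(\kappa|w_{xx}|+|w_x|^2+|w_x|+\rho N\big).
$$
Also $\big\||w_x|^2\big\|\le\|w_x\|\,\|w_x\|_{L^\infty}\le\kappa^2\|w_x\|_{H^1}$. Hence $\|F\|\le C\kappa\|w_{xx}\|+C\sqrt D$. Multiplying the equation by $-w_{xx}$ and integrating gives, for small $\kappa$,
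$$
\frac{d}{dt}\|w_x\|^2+c\|w_{xx}\|^2\le CD. \tag{21}
$$
This is the second assertion of (15). Integrating (20), and then (21), gives the first. ∎

## 5. Proof of the theorem

**Local existence.** We claim that there are $\tau,\epsilon_1>0$, independent of small $\delta$, such that all data with $\|U_0-S\|_{H^1}\le\epsilon_1$ have a strong solution on $[0,\tau]$.

For $u=U(t,x+\sigma t)-S(x)$, equation (1) is $u_t-B_0u_{xx}=G(u)_x$. The linear equation $z_t-B_0z_{xx}=F$ is solved by the Fourier transform. Multiplying it by $z-z_{xx}$ gives, for $\tau\le1$,
$$
\|z\|_{Z_\tau}\le C\big(\|z(0)\|_{H^1}+\|F\|_{L^2(0,\tau;L^2)}\big).
$$
Let $u,\tilde u$ lie in the closed ball of radius $\theta\le1$ in $Z_\tau$. Then
$$
\begin{aligned}
G(u)-G(\tilde u)={}&\big(M(S+u)-B_0\big)(u-\tilde u)_x+\big(M(S+u)-M(S+\tilde u)\big)(\tilde u_x+S')\\
&-\big(g(S+u)-g(S+\tilde u)\big).
\end{aligned}
$$
The product bound $\|\alpha\beta\|_{H^1}\le C(\|\alpha\|_{L^\infty}+\|\alpha_x\|)\|\beta\|_{H^1}$ and (8) give
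$$
\|G(u)-G(\tilde u)\|_{H^1}\le C(\sqrt\delta+\theta)\|u-\tilde u\|_{H^2}+C\big(1+\|\tilde u\|_{H^2}\big)\|u-\tilde u\|_{H^1}.
$$
The $L^2(0,\tau)$ norm of the right side is at most $C(\sqrt\delta+\theta+\sqrt\tau)\|u-\tilde u\|_{Z_\tau}$.

Consider the map $u\mapsto z$ defined by $F=G(u)_x$ and $z(0)=U_0-S$. For small fixed $\theta,\tau$ and all small $\delta$, its Lipschitz constant on the ball is at most $\frac12$. Since $G(0)=0$, it preserves the ball if $\|U_0-S\|_{H^1}\le\epsilon_1:=c\theta$. Its fixed point proves the claim.

**Global existence.** By (3) and (8),
$$
\|w(0)\|_{H^1}=\|U_0-S\|_{H^1}\le C(\epsilon_0+\sqrt\delta).
$$
Choose $\epsilon_0$ and $\delta_0$ so small that this forces
$$
\mu:=\sqrt{C_1}\,\|w(0)\|_{H^1}<\min(\kappa^2,\epsilon_1).
$$
There is then a strong solution on $[0,\tau]$.

Suppose that a strong solution exists on $[0,T]$. The continuous function $\|w(t)\|_{H^1}$ cannot reach $\kappa^2$, because at the first such time (15) would bound it by $\mu$. So (15) holds on $[0,T]$, and
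$$
\|U(T,\cdot+y(T))-S\|_{H^1}\le\mu<\epsilon_1 .
$$
By translation invariance and local existence, the solution extends to $[0,T+\tau]$. The extension is strong, since any two translates of $S$ differ by an $H^2$ function. By induction the solution is global, and (15) holds for all $t\geq 0$.

**Asymptotics.** Put $X(t)=\sigma t-y(t)$. Then $X\in C^1$ and $\phi(t,x)=w(t,x-y(t))$. Hence $\phi\in C([0,\infty);H^1)$, and (15) gives $\phi_x,\phi_{xx}\in L^2((0,\infty)\times\mathbb R)$.

For $0\le t-1\le t'\le t$, the second assertion of (15) gives $\|w_x(t)\|^2\le D(t')+C_1\int_{t-1}^tD$. Averaging over $t'$ and using $D\in L^1(0,\infty)$, we get
$$
\|w_x(t)\|^2\le(1+C_1)\int_{t-1}^tD\longrightarrow0 .
$$
Since $\|w(t)\|$ is bounded, it follows that
$$
\|\phi(t)\|_{L^\infty}^2\le2\|w(t)\|\,\|w_x(t)\|\to0,\qquad |\dot X(t)|=|h_0(t)|\le|\ell|\,\|\phi(t)\|_{L^\infty}\to0 .
$$

**Uniqueness.** Let $\tilde U$ be another distributional solution in the stated class with the same data, and put $z=U-\tilde U$. On any interval $[0,T]$ we have $z\in C([0,T];H^1)$ and $z_t\in C([0,T];H^{-1})$. Since $U$ stays near $0$, the matrix $M(U)$ is uniformly positive definite. Therefore
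$$
\begin{aligned}
\frac12\frac{d}{dt}\|z\|^2&=-\int z_x\cdot\Big[M(U)z_x+\big(M(U)-M(\tilde U)\big)\tilde U_x-f(U)+f(\tilde U)\Big]\\
&\le-c\|z_x\|^2+K\|z_x\|\big(\|z\|_{L^\infty}+\|z\|\big)\ \le\ K'\|z\|^2 .
\end{aligned}
$$
Here $K,K'$ may depend on $\tilde U$ and $T$. The last step uses $\|z\|_{L^\infty}^2\le2\|z\|\|z_x\|$ and Young's inequality. Gronwall's lemma gives $z=0$. ∎

## References

[Ba] V. Bargmann, *On the number of bound states in a central field of force*, Proc. Nat. Acad. Sci. USA 38 (1952).

[BBHY] B. Barker, J. C. Bronski, V. M. Hur, Z. Yang, *Asymptotic stability of sharp fronts: analysis and rigorous computation*, arXiv:2112.04700.

[CV] K. Choi, A. Vasseur, *Short-time stability of scalar viscous shocks in the inviscid limit by the relative entropy method*, arXiv:1210.7853.

[Da] C. M. Dafermos, *The second law of thermodynamics and stability*, Arch. Rational Mech. Anal. 70 (1979).

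[Di] R. J. DiPerna, *Uniqueness of solutions to hyperbolic conservation laws*, Indiana Univ. Math. J. 28 (1979).

[G] J. Goodman, *Nonlinear asymptotic stability of viscous shock profiles for conservation laws*, Arch. Rational Mech. Anal. 95 (1986).

[KMV] Y.-S. Kwon, J. Meng, A. Vasseur, *$a$-contraction applied to the time-asymptotic stability of weak shocks for a general 1-D viscous system*, arXiv:2611.01258.

[KV1] M.-J. Kang, A. Vasseur, *$L^2$-contraction for shock waves of scalar viscous conservation laws*, arXiv:1406.6936.

[KV2] M.-J. Kang, A. Vasseur, *Contraction property for large perturbations of shocks of the barotropic Navier–Stokes system*, J. Eur. Math. Soc. 23 (2021).

[KVW] M.-J. Kang, A. Vasseur, Y. Wang, *Time-asymptotic stability of composite waves of viscous shock and rarefaction for barotropic Navier–Stokes equations*, Adv. Math. 419 (2023); arXiv:2104.06590.

[Le] N. Leger, *$L^2$ stability estimates for shock solutions of scalar conservation laws using the relative entropy method*, Arch. Rational Mech. Anal. 199 (2011).

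[Li] T.-P. Liu, *Nonlinear stability of shock waves for viscous conservation laws*, Mem. Amer. Math. Soc. 56 (1985), no. 328.

[M] J. Meng, *Time-asymptotic stability of composite weak planar waves for a general $n\times n$ multi-D viscous system*, arXiv:2501.14188.

[MP] A. Majda, R. L. Pego, *Stable viscosity matrices for systems of conservation laws*, J. Differential Equations 56 (1985).

[SX] A. Szepessy, Z. Xin, *Nonlinear stability of viscous shock waves*, Arch. Rational Mech. Anal. 122 (1993).
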